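# EXACT IMPURITY-IMPURITY CORRELATIONS AND THE EFFECT OF MUTUAL AVOIDANCE IN THE ISING MODEL WITH RANDOM LINES

Claude

*Autonomous unpublished manuscript*

We study analytically the *3D* Ising model diluted by straight lines of non-magnetic sites, either purely random or mutually avoiding. For both distributions we prove that the impurity-impurity pair correlation function decays as $1/r^2$, and we find its amplitude and finite-size scaling function. For avoiding lines we obtain the complete infinite-volume law, which is non-Gaussian at large scales. We then prove that the two magnets behave differently at every impurity concentration $0<p<3/4$. With purely random lines, the averaged spin correlations decay exponentially in an interval below the pure critical temperature. With avoiding lines, they decay no faster than a power at every temperature below it.

The theory of magnets with long-range-correlated disorder [1] classifies the impurities by the decay of their pair correlation function,

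$$h(r)\sim 1/r^a,\qquad r\to\infty. \tag{1}$$

It predicts the correlation length exponent $\nu=2/a$ [1,2], although a two-loop calculation gave $\nu=0.7151$ at $a=2$ [3]. Monte Carlo (MC) studies of correlated point defects with $a=2$ found $\nu=1.012(10)$ [4] and, more recently, a value about 10% above $2/a$ [5]. Simulations with impurity lines gave $\nu=0.710(10)$ [6] and $0.958(4)$ [7].

In Ref. [6] the mutual avoidance of the lines was proposed as a cause of the disagreement. Ivaneyko, Berche, Holovatch and Ilnytskyi [8] tested this by measuring $h(r)$ at $p=0.2$. Their largest lattices gave $a=2.05(6)$ for intersecting lines and $a=2.06(6)$ for avoiding ones. They concluded that avoidance appears irrelevant at the sizes studied. It has since been found, in two dimensions, that higher cumulants of the disorder can matter at fixed $a$ [9].

The rigorous results we know of concern independent lines. They include power-law connectivities in line percolation [10], decay of correlations at sufficiently weak coupling [11], and strict inequalities for percolation thresholds with columnar disorder [12,13]. Our goal is to solve the avoiding-line ensemble and to decide whether the magnet distinguishes it from the independent one.

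We take the Hamiltonian

$$H=-J\sum_{\langle xy\rangle}c_xc_yS_xS_y, \tag{2}$$

on a simple cubic lattice of even size $L$ with periodic boundary conditions. Here $J>0$, $S_x=\pm1$, and $c_x$ is 0 on the lines and 1 elsewhere. We write $K=J/T$, and $K_c=J/T_0$ for the critical coupling of the *pure* model.

There are $N=\rho L^2$ distinct lines along each axis. As in Ref. [8], we compare two distributions:

- ***A***: the three families are chosen uniformly and independently. The mean impurity concentration is $p=1-(1-\rho)^3$.
- ***B***: the same ensemble is conditioned on having no intersections. Then $p=3\rho$.

Throughout, $0<p<3/4$. The positive constants $c,C$ may depend on $p$ and $K$, but not on lengths.

Let $p^2[1+h(x)]$ be the probability that both 0 and $x$ are impurities, and let $h(r)$ be the mean of $h(x)$ over the sites with $r\le|x|<r+1$. Our first result is that, for $r,L\to\infty$ with $r+1\le L/2$ and $s=r/L$,

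$$\boldsymbol A:\quad r^2h(r)=\frac{3[(1-p)^{5/3}-(1-p)^2]}{2\pi p^2}\,(1-2\pi s^2)+o(1), \tag{3}$$

$$\boldsymbol B:\quad r^2h(r)=\frac{1-p}{2\pi p}\,(1-2\pi s^2)-\frac{s(1-2s)}{3}+o(1). \tag{4}$$

In any fixed region, ***A*** clearly converges as $L\to\infty$ to independent lines of density $\rho$. We show that ***B*** converges to the following law, which determines all its correlation functions.

*Each lattice plane independently takes as its label one of the two axes it contains, with probability 1/2. A line is eligible if both planes containing it are labelled by its direction. Eligible lines are occupied independently with probability $q=4p/3$.*

Our second result concerns the magnet in these infinite-volume laws. Let $G_\Lambda(x,y)=\langle S_xS_y\rangle$ in a region $\Lambda$ with free boundaries. Let $G$ be its infinite-volume limit, and $\overline G(x)$ the disorder average of $G(0,x)$. For every $p$ there is $\varepsilon>0$ such that

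$$\boldsymbol A:\quad \overline G(x)\le Ce^{-c|x|}\qquad\text{for }K\le K_c+\varepsilon. \tag{5}$$

In contrast, with a finite $\lambda=\lambda(p,K)$ and for all integers $r\ge2$,

$$\boldsymbol B:\quad \overline G(r\mathbf e_3)\ge r^{-\lambda}\qquad\text{for every }K>K_c. \tag{6}$$

We begin with the impurities. By symmetry, $h(x)=h_j$ depends only on the number $j$ of non-zero coordinates of $x$. By the classical lattice-point estimates for the circle and the sphere, the shell contains 6 sites with $j=1$, $6\pi r[1+o(1)]$ sites with $j=2$, and $4\pi r^2[1+o(1)]$ sites with $j=3$. Hence, with a factor $1+o(1)$ in each term,

$$r^2h(r)\simeq\frac{3}{2\pi}h_1+\frac{3r}{2}h_2+r^2h_3. \tag{7}$$

For ***A***, two distinct parallel lines are both absent with probability $\vartheta=(1-\rho)^2-\rho(1-\rho)/(L^2-1)$. Therefore

$$p^2h_1=(1-\rho)\vartheta^2-(1-\rho)^6,\qquad p^2h_2=p^2h_3=\vartheta^3-(1-\rho)^6 .$$

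To leading order $p^2h_1=\rho(1-\rho)^5$ and $h_2=h_3=-3h_1/L^2$, which gives (3).

For ***B***, note that two perpendicular lines intersect exactly when they share a lattice plane. A configuration is thus allowed if and only if some labelling of the planes makes all its lines eligible. Consider the uniform measure on such pairs of a labelling and a configuration.

Let $L/2+m_i$ of the planes $x_i=\text{const}$ carry the label $i-1$ (mod 3). The number of eligible lines along axis 1 is $M_1=(L/2+m_2)(L/2-m_3)$, and cyclically for $M_2,M_3$. The weight of $m=(m_1,m_2,m_3)$ is

$$W(m)=\prod_i\binom{L}{L/2+m_i}\binom{M_i}{N},\qquad \prod_iM_i=\prod_i\Big(\frac{L^2}{4}-m_i^2\Big).$$

In particular $N\le L^2/4$. So $p$ cannot exceed 3/4, the density of a well-known cubic rod packing [14].

The function $\ln\binom MN=\sum_{j=0}^{N-1}\ln(M-j)-\ln N!$ is concave in $\ln M$, with slope at least $N$. Bounding it by its tangent at $M=L^2/4$ gives

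$$\frac{W(m)}{W(0)}\le\prod_i\Big(1-\frac{4m_i^2}{L^2}\Big)^N\le e^{-4\rho|m|^2}. \tag{8}$$

Thus $m$ remains of order one as $L$ grows.

If all $|m_i|\le L/4$, a given plane contains no occupied line with probability at most $(1-\rho)^{L/4}$. A configuration without such empty planes has exactly one labelling, and the others have more than one. The measure on pairs therefore agrees with ***B*** up to $O(e^{-cL})$ in total variation. Given $m$, the labels are arranged uniformly, and the occupied lines form uniform subsets of the eligible ones, with $N/M_i\to4\rho=q$. This proves the limit law.

To obtain (4) we need the probabilities that two given lines are both occupied. Denote them by $w$ for parallel lines in a common lattice plane, $w'$ for other parallel lines, and $u$ for non-intersecting perpendicular lines. Symmetry and the fixed number of lines give

$$u=\frac{\rho N}{L(L-1)},\qquad 2(L-1)w+(L-1)^2w'=\rho(N-1).$$

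Conditionally on $m$, the value of $w$ for two lines along axis 1 in a plane $x_3=\text{const}$ is

$$\frac{N(N-1)(L/2+m_2-1)}{L^2(L-1)(M_1-1)}=2\rho^2\Big[1-\frac1L+\frac{2m_3}{L}+O\Big(\frac{1+|m|^2}{L^2}\Big)\Big].$$

Exchanging axes 1 and 2 shows that $m_3$ has zero mean. Using (8) we get, up to $O(L^{-2})$,

$$w=2\rho^2(1-1/L),\qquad w'=\rho^2(1-2/L),\qquad u=\rho^2(1+1/L).$$

Each impurity lies on exactly one line. Listing the pairs of lines through two sites gives

$$p^2(1+h_1)=\rho+2w+2u,\qquad p^2(1+h_2)=2w+w'+4u.$$

Since the number of impurities is fixed, $\sum_xh(x)=0$, and this determines $h_3$. The result is

$$h_1=\frac{1-p}{3p}+O(L^{-1}),\qquad h_2=-\frac{2}{9L}+O(L^{-2}),\qquad h_3=\frac{2/3-3h_1}{L^2}+O(L^{-3}).$$

Substitution in (7) proves (4). Note that avoidance correlates whole planes, which would normally give $a=1$. The value $a=2$ survives because the leading terms of $h_2$ cancel.

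The same limit law, and hence (6), holds if the lines are instead deposited one at a time, along the three axes in turn, uniformly among the allowed positions. To see this, label a plane when it first receives a line. Let $b_{ij}$ be the fraction of planes $x_i=\text{const}$ with label $j$ after $tL$ rounds. By the differential equation method [15], these fractions converge in probability to the solution of

$$\dot b_{ij}=\frac{1-b_{ij}-b_{ik}}{1-b_{ik}},\qquad b_{ij}(0)=0,\qquad\{i,j,k\}=\{1,2,3\}.$$

This solution is symmetric and tends to 1/2. The fractions only grow and $b_{ij}+b_{ik}\le1$, so they end at $1/2+o(1)$. Each remaining plane is hit with probability at least $c/L$ per round, so with high probability all are labelled within $L\ln^2L$ rounds. These early lines miss any fixed region in the limit, and the later ones are uniform among the eligible positions. The $s$-dependent terms of (4) are claimed only for the uniform ensemble.

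The limit laws have two immediate consequences. First, let $\mathcal N$ be the number of impurities in a cube of side $n$. For ***A***, expand $c_x$ in the centred occupation numbers of its three lines. The nonlinear terms contribute a variance $O(n^3)$, so $(\mathcal N-pn^3)/n^2$ is asymptotically Gaussian. For ***B***, the cube meets $3n^2/4-m_1m_2-m_2m_3-m_3m_1$ eligible lines, where the $m_i$ now refer to the cube and are independent centred binomial variables. Hence

$$\frac{\mathcal N-pn^3}{n^2}\to\sqrt{p(1-q)}\,g_0-\frac p3\,(g_1g_2+g_2g_3+g_3g_1) \tag{9}$$

in distribution, with independent standard normal $g_i$. The third cumulant of (9) is $-2p^3/9$.

Second, the argument of Chayes, Chayes, Fisher and Spencer [16] now applies to ***B*** as well as to ***A***. Let $U\in[0,1]$ depend on the impurities in the cube. Given the labels, it depends on at most $3n^2$ independent occupation numbers. The derivative of its mean in $q$ is its covariance with their sum, divided by $q(1-q)$. The Schwarz inequality gives $|d\overline U/dp|\le Cn$. So if $\overline U$ changes by a finite amount across a concentration window of width $n^{-1/\nu}$, then $\nu\ge1$.

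We now turn to the magnet. We use the Griffiths inequality, by which $G_\Lambda$ increases with every coupling, and the Simon-Lieb inequality [17]:

$$G_\Lambda(x,y)\le K\sum_{\langle ab\rangle:\ a\in V,\ b\in\Lambda\setminus V}G_V(x,a)\,G_\Lambda(b,y),\qquad x\in V\subset\Lambda,\ y\in\Lambda\setminus V. \tag{10}$$

We also use the random-cluster measure $\phi$ [18]. It gives a set of open bonds the weight $2^{\#\text{clusters}}\prod_{e\text{ open}}z_e$, where $z_e=e^{2K}-1$ between magnetic sites and $z_e=0$ otherwise. Then $G_\Lambda(x,y)$ is the probability of an open path from $x$ to $y$. Increasing events are positively correlated (FKG), and their probabilities increase with each $z_e$. Conditionally on the bonds outside a box, the measure inside lies stochastically between the free and the wired ones. The conditional probability that a single bond is open lies between $z_e/(2+z_e)$ and $z_e/(1+z_e)$.

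The proof of (6) is a rare-region argument, similar in spirit to that of Ref. [10]. Consider an infinite tube along axis 3 with a cross-section of $d\times d$ sites. If the $2d$ lattice planes running along it all have label 3, no transverse line can meet it. The *whole* tube is therefore free of impurities with probability at least

$$2^{-2d}(1-q)^{d^2}. \tag{11}$$

For ***A*** this probability is zero.

Call the cube $\ell i+[-\ell,\ell]^3$, $i\in\mathbb Z^3$, regular if it has an open cluster that joins each pair of opposite faces and contains every open path in the cube of sup-norm diameter at least $\ell$. The clusters of nearest-neighbour regular cubes are connected through their overlap. By the theorems of Pisztora and Bodineau [19], for $K>K_c$ and any $\eta>0$ one can fix $\ell$ such that a pure cube is regular with probability at least $1-\eta$, under any boundary condition on the concentric doubled cube.

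Take $n=\lceil\sqrt{\ln r}\,\rceil$ and the array $0\le i_1,i_2<n$, $0\le i_3\le\lceil r/\ell\rceil$. Its doubled cubes lie in a tube with $d=(n+3)\ell+1$, which we suppose pure. If no chain of regular cubes joins the bottom and top layers, these layers are separated by a set of irregular cubes that is connected when diagonal neighbours are allowed [20]. This set meets all $n^2$ columns. Among any $k$ cubes, at least $k/125$ have disjoint doubled cubes. The probability of separation is thus at most

$$n^2(r+1)\sum_{k\ge n^2}(C\eta^{1/125})^k,$$

with an absolute constant $C$. This is below 1/2 for small $\eta$.

By FKG, opening all bonds of the two end layers costs a further factor no smaller than $e^{-Cn^2}$, and it connects 0 to $r\mathbf e_3$. Together with (11), this gives $\overline G(r\mathbf e_3)\ge e^{-Cn^2}\ge r^{-\lambda}$, which is (6).

The proof of (5) has four steps. We bound the pure correlation length, compare dilution with heating, control the rare clean regions on all scales, and finally sharpen the decay to an exponential. A similar combination of the first three steps was used for planar percolation in Ref. [13].

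The first step concerns the pure model at $K=K_c-\tau$ with small $\tau>0$. Put $\chi=\sum_xG(0,x)$ and $\mathcal B=\sum_xG(0,x)^2$. The Aizenman-Graham inequality [21] states that

$$(1+C\mathcal B)\,\frac{d\chi}{dK}\ge c\chi^2-C\mathcal B\chi,$$

with constants uniform near $K_c$. By the infrared bound [22], the Fourier transform of $G$ is at most $\min(\chi,C/k^2)$, so $\mathcal B\le C\chi^{1/2}$. As $\chi$ diverges at $K_c$, we get $d\chi/dK\ge c\chi^{3/2}$, and hence $\chi\le C\tau^{-2}$.

Among the first $C\chi$ concentric cube surfaces around the origin there is one on which $\sum G(0,x)\le1/(6K)$. Iterating (10) with this cube gains a factor 1/2 at each step. Thus, with constants independent of $\tau$,

$$G_{\rm pure}(0,x)\le Ce^{-c\tau^2|x|}. \tag{12}$$

The second step uses the dynamical method of Bezuidenhout, Grimmett and Kesten [23]. Put $z_c=e^{2K_c}-1$ and take a box with free boundaries and weights $z_e\in[z_c/4,z_c]$. For an increasing function $F$ of the bond configuration $\omega$, let

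$$\Gamma_e=\frac{\partial\phi(F)}{\partial\ln z_e}=\mathrm{Cov}(F,\omega_e).$$

We claim that, for two sides $e,f$ of a plaquette,

$$\Gamma_e\ge c\,\Gamma_f, \tag{13}$$

with an absolute constant $c$.

Give each bond three independent Poisson clocks. The first, of rate 1, closes it. The second, of rate $z_e/2$, opens it. The third, also of rate $z_e/2$, opens it only if its ends are already connected. This dynamics is reversible for $\phi$ and preserves the order of configurations. Let $P_t$ be its semigroup, and put $\nabla_eF=F(\omega\cup e)-F(\omega\setminus e)$. Then $\nabla_eP_tF\ge0$. Writing the covariance as the time integral of the Dirichlet form gives

$$\Gamma_e=\int_0^\infty\phi(\omega_e\nabla_eP_tF)\,dt .$$

Dropping $\omega_e$ changes this by a bounded factor. It therefore suffices to show that

$$\phi(\nabla_eP_{t+1}F)\ge c\,\phi(\nabla_fP_tF). \tag{14}$$

Draw $\omega$ from $\phi$ and run two copies, from $\omega\setminus e$ and $\omega\cup e$, with the same clocks. The left side of (14) is the mean difference of $P_tF$ between the copies at time 1. Let $\Pi$ be the set of at most 20 bonds touching the corners of the plaquette, and fix a state $\zeta$ of $\Pi\setminus f$. With probability at least $c$, the only rings in $\Pi$ during $[0,1]$ are the following, in this order:

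1. All bonds of $\Pi\setminus e$ are closed.
2. The two sides of the plaquette other than $e,f$ are opened by their second clocks.
3. The third clock of $f$ rings.
4. The bonds of $\Pi\setminus f$ are set to $\zeta$ by their first or second clocks.

The third item opens $f$ in the upper copy only. At time 1 the difference is therefore at least $\nabla_fP_tF$, evaluated on the lower copy.

Condition on these ringing times and on the initial state of $\Pi$. In the lower copy the state of $\Pi$ is then deterministic, with a bounded number of jumps. Between jumps, the evolution of the other bonds preserves $\phi$ conditioned on the current state of $\Pi$. All these conditional laws agree within bounded factors. So at time 1 the law of the other bonds is at least $c\,\phi(\cdot\,|\,\zeta)$. The left side of (14) is thus at least $c\,\phi(\nabla_fP_tF\,|\,\zeta)$. Averaging over $\zeta$ proves (14), and hence (13).

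Now keep only the vertical lines, those along axis 3. This can only increase the correlations. Suppose that every $R\times R$ square in the base of a box contains a line, and let $\mathcal L$ be the set of bonds along the lines. Each bond is linked to $\mathcal L$ by at most $CR$ plaquettes, and each bond of $\mathcal L$ serves at most $CR^3$ others. By (13),

$$\sum_{f}\Gamma_f\le e^{CR}\sum_{e\in\mathcal L}\Gamma_e .$$

Put $\delta=e^{-CR}\ln2$. For $0\le\theta\le1$ give the bonds of $\mathcal L$ the weight $z_ce^{-\delta\theta}2^{\theta-1}$, and all other bonds the weight $z_ce^{-\delta\theta}$. Then

$$\frac{d\phi(F)}{d\theta}=\ln2\sum_{e\in\mathcal L}\Gamma_e-\delta\sum_f\Gamma_f\ge0 .$$

At $\theta=0$ the weights dominate those of the diluted box at $K_c$. At $\theta=1$ they are those of a pure box at $K_c-\tau$, with $\tau\ge c\delta$. By (12), the diluted box at $K_c$ satisfies

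$$G_\Lambda(x,y)\le C\exp\big(-e^{-CR}|x-y|\big). \tag{15}$$

The third step is a multiscale argument of the type introduced in Ref. [11], still with vertical lines only. For a large even $\ell_0$ define

$$\ell_{k+1}=\ell_k^7,\qquad H_0=\ell_0,\qquad H_{k+1}=2^{\ell_k^4}H_k .$$

Tile space by $k$-blocks, the translates of $[0,\ell_k]^2\times[0,H_k]$. For a block $Q$, let $Q^*$ be its union with its 26 neighbours. Call $Q$ *active* if an open path joins it to the boundary of $Q^*$. Call its base *good* if this has probability at most $\ell_k^{-13}$ under the wired measure on $Q^*$, and *bad* otherwise. Goodness depends only on the lines through $Q^*$. We prove by induction that

$$\mathrm{Prob}(\text{a given base of level }k\text{ is bad})\le\ell_k^{-13}. \tag{16}$$

For $k=0$ take $R=\lceil C_1\sqrt{\ln\ell_0}\,\rceil$. The probability that some $R\times R$ square in the base of $Q^*$ has no line is at most $(3\ell_0+1)^2(1-\rho)^{R^2}$. This is below $\ell_0^{-13}$ for a suitable $C_1(\rho)$. If there is no such square, apply (10) with the wired boundary treated as one site, and then (15). Since $e^{CR}=\ell_0^{o(1)}$, at $K_c$ the block is active with probability at most $C\ell_0^5e^{-\sqrt{\ell_0}}<\ell_0^{-13}$.

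Only finitely many line configurations are involved. Once $\ell_0$ is fixed, the strict inequality therefore persists at $K=K_c+\varepsilon$ for some $0<\varepsilon<K_c$. The inductive step needs only that $\ell_0$ be large, uniformly in $K\le2K_c$.

For this step write $\ell=\ell_k$. Let $D$ be a $(k+1)$-block and $D^+$ the concentric box of twice its size. The base of $D^+$ consists of $4\ell^{12}$ bases of level $k$. If $16\ell$ of them are bad, some $\ell$ of these have indices congruent modulo 4, and such bases are independent. This has probability at most $(4\ell^{12}\ell^{-13})^\ell\le e^{-\ell}$.

Suppose then that fewer than $16\ell$ are bad, and use the wired measure on $D^*$. An open path from $D$ to the boundary of $D^*$ makes every $k$-block it touches active. It first reaches the boundary of $D^+$ either on a side face, or on the top or bottom.

In the first case it crosses $\ell^6/2$ concentric rings of bases. Among these are $n=\lceil\ell^5/40\rceil$ consecutive rings with no bad base. So $D^+$ contains a chain of $n$ distinct neighbouring active blocks with good bases. At least $n/64$ of them have disjoint $Q^*$. The probability of this case is at most

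$$8\ell^{12}\,2^{\ell^4}\,26^n\,\ell^{-13n/64}\le e^{-\ell}.$$

In the second case the path crosses $2^{\ell^4-1}$ horizontal layers of $k$-blocks within $D^+$. A layer cannot be crossed if two decreasing events occur:

- none of its blocks with a good base is active;
- over the bad bases, all vertical bonds leaving its bottom face upwards are closed.

Condition on the bonds outside this layer and its two neighbouring layers. The first event has probability at least $1-4/\ell$. The second involves at most $16\ell(\ell+1)^2$ bonds. By FKG, both occur with probability at least $e^{-C\ell^3}$. Using every fourth layer, we bound the probability of the second case by

$$2\big(1-e^{-C\ell^3}\big)^{2^{\ell^4-3}}\le e^{-\ell}.$$

Since $2e^{-\ell}\le\ell_{k+1}^{-13}$, this proves (16).

We have also shown that the averaged probability for $D$ to be active is at most $3e^{-\ell_k}$. Hence there is no spontaneous magnetization at $K_c+\varepsilon$. Moreover, $\overline G(x)\le3e^{-\ell_k}$ whenever $\max(|x_1|,|x_2|)\ge2\ell_{k+1}$.

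For the fourth step keep the lines along axes 2 and 3. Applying the last bound to each family separately, we find that this model satisfies

$$\overline G(x)\le C\exp(-c|x|^{1/49}). \tag{17}$$

All its lines lie in planes $x_1=\text{const}$, so disjoint slabs have independent disorder. Let $G_{[m,n]}$ refer to the slab $m\le x_1\le n$, and define

$$X(n)=\sum_{y:\,y_1=n}\overline{G_{[1,n]}(\mathbf e_1,y)} .$$

Applying (10) from both ends gives, for $y_1=2n+1$,

$$G_{[1,2n+1]}(\mathbf e_1,y)\le K^2\!\!\sum_{a_1=n,\ b_1=n+2}\!\!G_{[1,n]}(\mathbf e_1,a)\,G(a+\mathbf e_1,b-\mathbf e_1)\,G_{[n+2,2n+1]}(b,y).$$

For $|a-b|\le n^{100}$ we bound the middle factor by 1 and use independence. For the other terms we use Hölder's inequality, $G^3\le G$ and (17). This gives

$$X(2n+1)\le Cn^{200}X(n)^2+Ce^{-n^2}.$$

Thus $Y(n)=n^{201}X(n)+e^{-n}$ satisfies $Y(2n+1)\le Y(n)^2$ for large $n$. By (17), $Y(n)\to0$. Starting from a large $n_0$, we obtain $X(n_j)\le e^{-cn_j}$ along the sequence $n_{j+1}=2n_j+1$.

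Finally, let $n=n_j<x_1\le n_{j+1}$. Two more applications of (10) give

$$G(0,x)\le K^2\sum_{a_1=1,\ b_1=n}G(0,a-\mathbf e_1)\,G_{[1,n]}(a,b)\,G(b+\mathbf e_1,x).$$

Hölder's inequality and (17) yield $\overline G(x)\le CX(n)^{1/3}\le Ce^{-cx_1}$. Restoring the third family only lowers $\overline G$. The cubic symmetry of ***A*** and monotonicity in $K$ complete the proof of (5).

***Table 1.*** *Exact results for the two distributions of impurity lines*

| | Distribution ***A*** | Distribution ***B*** |
|---|---|---|
| Exponent $a$ | 2 | 2 |
| Amplitude of $1/r^2$ at $p=0.2$ | 0.590 | 0.637 |
| Third cumulant of the limit of $(\mathcal N-pn^3)/n^2$ | 0 | $-2p^3/9$ |
| $\overline G$ just below $T_0$ | exponential decay | at least a power law along the axes |
| Threshold for an infinite decay length of $\overline G$ | strictly below $T_0$ | exactly $T_0$ |

Table 1 collects the results. They lead to the following conclusions:

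(i) The value $a=2$ is exact for both distributions and every $0<p<3/4$. The finite-size corrections in (3) and (4) are negative, and relatively larger for ***B***. This agrees qualitatively with the fitted exponents slightly above 2 in Ref. [8].

(ii) Avoiding lines do not coarse-grain to the Gaussian disorder assumed in Ref. [1], although their pair correlations have the assumed power.

(iii) For ***A***, an arbitrarily small concentration lowers the transition temperature and leaves a finite correlation length in an interval below $T_0$. For ***B***, the averaged correlations have an infinite decay length at all $T<T_0$. Above $T_0$ this length is finite for both, by (12) and the Griffiths inequality.

Mutual avoidance thus changes the long-distance magnetic correlations, even though it leaves $a$ unchanged. We have not determined the critical exponents, nor shown that they differ between ***A*** and ***B***. The bound $\nu\ge1$ excludes the estimates of Refs. [6-8] as asymptotic values only under the usual assumption that one exponent governs finite-size scaling in both temperature and concentration. Nor have we proved that ***B*** is paramagnetic just below $T_0$, which (6) does not require. Simulations at $p=0.2$ place the transition near $3.9J$ [6,7], well below $T_0\approx4.51J$. If this is its true location, the whole intervening range of ***B*** is a paramagnet with an infinite averaged correlation length.
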